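\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hh}{\mathcal H}
\newcommand{\sg}{\mathfrak S}
\newcommand{\xn}{X^{[n]}}
\newcommand{\xb}{\underline{x}}
\newcommand{\yb}{\underline{y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of G\"ottsche's formula]{A short proof of G\"ottsche's formula for almost-complex fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Grivaux's theorem that the Betti numbers of Voisin's punctual Hilbert schemes of an almost-complex compact fourfold obey G\"ottsche's formula. The direct image of the constant sheaf by the Hilbert--Chow map is split by a count of codimensions. We use neither the decomposition theorem, nor intersection cohomology, nor Nakajima operators.
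\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to compute, by elementary sheaf theory, the Betti numbers of the punctual Hilbert schemes of an almost-complex compact fourfold. A fourfold is here a connected smooth manifold of real dimension four, without boundary.

\medskip
The subschemes of length $n$ of a smooth complex surface $X$ form a manifold $\xn$, which the Hilbert--Chow map sends onto the symmetric product $S^nX$ \cite{Fo}. For projective $X$, its Betti numbers were found by G\"ottsche \cite{Go}. Voisin \cite{Vo} extended the construction of $\xn$ and of the Hilbert--Chow map $h\colon\xn\to S^nX$ to almost-complex fourfolds, by means of an auxiliary relative integrable structure. Grivaux \cite[Theorem 1]{Gr} then showed that G\"ottsche's formula remains true. This is the result that we prove again.

\bigskip
\noindent\textbf{Theorem 1.}
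\textit{For an almost-complex compact fourfold $(X,J)$, and for any choice of the relative integrable structures defining the spaces $\xn$, one has}
\[
\sum_{n\ge0}\sum_{i=0}^{4n}b_i\bigl(\xn\bigr)t^iq^n=\prod_{m\ge1}
\frac{\bigl[(1+t^{2m-1}q^m)(1+t^{2m+1}q^m)\bigr]^{b_1(X)}}
{(1-t^{2m-2}q^m)(1-t^{2m}q^m)^{b_2(X)}(1-t^{2m+2}q^m)}.
\]

\bigskip
G\"ottsche's proof used the Weil conjectures. G\"ottsche and Soergel \cite{GS} derived the formula from a splitting of the complex $Rh_*\Q$, which they obtained from the decomposition theorem \cite{BBD}. Grivaux follows them: he shows that $h$ is locally equivalent to the classical Hilbert--Chow morphism, and applies Le Potier's topological form of the decomposition theorem for semi-small maps. (Topological semi-small maps are also the subject of the recent preprint \cite{Gh}.) The most elementary earlier proof that we know is the one given by de Cataldo and Migliorini \cite{dCM1} for complex analytic surfaces. They use Nakajima's commutation relations \cite{Na} to find a basis of the cohomology when $X$ is a bidisk, and then check on this basis that an explicit morphism of complexes is a quasi-isomorphism. These relations involve an intersection number, computed in \cite{ElS}, which has to be nonzero.

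\medskip
We show that the splitting follows from dimensions alone. The expected summands are the constant sheaves of finite quotients of $X^{n-e}$, pushed forward to $S^nX$ and placed in degree $2e$. Suppose that the splitting is known over the cycles with more than $n-d$ distinct points, and consider the stratum of cycles with exactly $n-d$. Its preimage in $\xn$ has real codimension $2d$ and its fibers have real dimension $2d$, so only the degrees $2d-1$ and $2d$ can prevent the splitting from extending. But for $e<d$ its preimage in $X^{n-e}$ has codimension $4(d-e)$. Removing it does not affect the corresponding summand below the degree
\[
2e+4(d-e)-1>2d,
\]
and the splitting extends by truncation. Only two facts about classical Hilbert schemes are needed, both also used in \cite{GS} and \cite{Gr}: Fogarty's smoothness theorem, and Brian\c con's theorem on the dimension and irreducibility of the fibers. (The method of \cite{dCM1} recovers this irreducibility, whereas we quote it.) In particular we need no prior knowledge of the Betti numbers of $(\C^2)^{[n]}$, no correspondence and no intersection number.

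\medskip
Several ideas are borrowed. The local model of Proposition \ref{chart} is Grivaux's, and the proof that we include is a slight variant of his. Attaching one stratum at a time and truncating is the method of \cite{dCM2}, where the splitting at each step comes from Hodge theory. The even complex dimension of the diagonals was used by Etingof and Schedler \cite[\S2]{EtS} to rule out extensions in a $\mathcal D$-module on a symmetric product; see also \cite[Lemma 3.4]{PS}. Our count is a topological relative of their argument. What we add is that such a count, made inside the induction, determines $Rh_*\Q$ completely.

\medskip
Section \ref{sec:hilb} describes the map $h$, and Section \ref{sec:betti} proves the splitting and Theorem 1. The Nakajima operators and the tautological bundles, which occupy the later parts of \cite{Gr}, are neither used nor revisited.

\section{The almost-complex Hilbert scheme}\label{sec:hilb}

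\subsection{Voisin's construction}
All cohomology groups have rational coefficients. We write $HC$ for the Hilbert--Chow morphism of a complex surface, and keep the letter $h$ for its almost-complex analogue. The two classical results that we quote are the following.

\begin{theorem}\label{classical}
Let $m\ge1$.
\begin{enumerate}
\item[(i)] \textup{(Fogarty \cite{Fo})} The variety $(\C^2)^{[m]}$ is smooth of complex dimension $2m$, and $HC\colon(\C^2)^{[m]}\to S^m\C^2$ is a proper morphism.
\item[(ii)] \textup{(Brian\c con \cite{Br})} The fiber $P_m=HC^{-1}(m\cdot0)$ is an irreducible projective variety of complex dimension $m-1$.
\end{enumerate}
\end{theorem}

Fix an almost-complex compact fourfold $(X,J)$ and an integer $n\ge1$. The image of $x\in X^n$ in $S^nX$ is denoted by $\xb$. An object depends smoothly on $\xb$ if it depends smoothly on $x$.

\begin{definition}
A \emph{relative integrable structure} consists of an open neighbourhood $W$ of $\{(\xb,p):p\in\xb\}$ in $S^nX\times X$ and of integrable complex structures $J_{\xb}$ on the slices $W_{\xb}\subseteq X$, depending smoothly on $\xb$. The associated \emph{Hilbert scheme} and \emph{Hilbert--Chow map} are
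\[
\xn=\bigl\{(\xb,\xi):\ \xb\in S^nX,\ \xi\in(W_{\xb},J_{\xb})^{[n]},\ HC(\xi)=\xb\bigr\},\qquad h(\xb,\xi)=\xb.
\]
By convention $X^{[0]}$ is a point.
\end{definition}

The topology of $\xn$ is induced by that of the relative Hilbert scheme of $W$ over $S^nX$, which is defined by \emph{relative coordinates}. Given $\yb\in S^nX$, these are $J_{\xb}$-holomorphic open embeddings $\phi_{\xb}\colon B\to\C^2$ of a neighbourhood $B$ of the support of $\yb$, depending smoothly on $\xb$ in an open neighbourhood $V\subseteq S^nB$ of $\yb$. (To obtain them, apply the Newlander--Nirenberg theorem with parameters near a lift $y$ of $\yb$, average over the stabilizer of $y$, and shrink $B$ and $V$.) For any such coordinates, $(\xb,\xi)\mapsto(\xb,\phi_{\xb*}\xi)$ is a homeomorphism
\begin{equation}\label{topology}
h^{-1}(V)\simeq\bigl\{(\xb,\eta)\in V\times(\C^2)^{[n]}:\ HC(\eta)=\phi_{\xb*}\xb\bigr\}.
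\end{equation}
In \cite{Vo} and \cite{Gr} the structures $J_{\xb}$ are close to $J$, and in \cite{Vo} they satisfy further conditions which make $\xn$ differentiable. We need none of these restrictions.

\subsection{Local structure of the Hilbert--Chow map}

\begin{proposition}\label{chart}
Every $\yb\in S^nX$ has an open neighbourhood $V$ for which there are an open set $V'\subseteq S^n\C^2$ and homeomorphisms
\[
\gamma\colon V\to V',\qquad\Phi\colon h^{-1}(V)\to HC^{-1}(V'),\qquad\text{with }HC\circ\Phi=\gamma\circ h.
\]
Moreover $\gamma$ preserves the multiplicities of cycles, and $\Phi$ is biholomorphic on each fiber. In particular $h$ is proper, and $\xn$ is a compact topological manifold of dimension $4n$.
\end{proposition}

\begin{proof}
Take relative coordinates near $\yb$. Near each point $p$ of the support of $\yb$, replace $\phi_{\xb}$ by $\phi_{\xb}-\phi_{\xb}(p)+\phi_{\yb}(p)$. After shrinking $B$ and $V$, we get relative coordinates for which these values $\phi_{\xb}(p)$ do not depend on $\xb$. On the preimage of $V$ in $X^n$, consider the smooth $\sg_n$-equivariant map
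\[
\Gamma(x)=\bigl(\phi_{\xb}(x_1),\dots,\phi_{\xb}(x_n)\bigr)\in(\C^2)^n.
\]
By our normalization, its differential at a lift $y$ of $\yb$ is $\bigoplus_i(d\phi_{\yb})_{y_i}$, which is invertible. Since $\Gamma$ is also injective on the finite set of these lifts, it is an open embedding on an $\sg_n$-stable neighbourhood of this set. Hence, for $V$ small enough, $\gamma(\xb)=\phi_{\xb*}\xb$ defines a homeomorphism from $V$ onto an open set $V'$. By \eqref{topology}, the map $\Phi(\xb,\xi)=\phi_{\xb*}\xi$ has the required properties. The last assertion follows from Theorem \ref{classical}\,(i).
\end{proof}

For $0\le d\le n-1$, let $\Sigma_d\subseteq S^nX$ be the set of cycles whose support has exactly $n-d$ points. The set $U_d=\Sigma_0\cup\dots\cup\Sigma_d$ is open, $\Sigma_d$ is closed in $U_d$, and $U_{n-1}=S^nX$. We write $\Q_{\Sigma_d}$ for the constant sheaf on $\Sigma_d$, extended by zero to $U_d$.

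\begin{lemma}\label{strata}
Let $0\le d\le n-1$.
\begin{enumerate}
\item[(i)] In the charts $\Phi$, the set $h^{-1}(\Sigma_d)$ is a closed analytic subset of $h^{-1}(U_d)$ of complex codimension $d$.
\item[(ii)] On $U_d$ we have $R^ih_*\Q=0$ for $i>2d$, and $R^{2d}h_*\Q\simeq\Q_{\Sigma_d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider first the corresponding stratum of $S^n\C^2$, which is locally closed for the Zariski topology. A small open piece of it consists of the cycles $\sum_{k=1}^{n-d}n_kx_k$, where the $n_k$ are fixed and the $x_k$ vary in disjoint balls. Translating by $-x_k$ the part of a subscheme supported at $x_k$ trivializes $HC$ over this piece. The fiber is $P=\prod_kP_{n_k}$, an irreducible projective variety of dimension $\sum_k(n_k-1)=d$. The preimage of the stratum thus has complex dimension $2(n-d)+d=2n-d$, which gives (i).

By Proposition \ref{chart}, $h$ is therefore a fiber bundle over $\Sigma_d$, with local trivializations which are biholomorphic on the fibers. By proper base change, $R^ih_*\Q|_{\Sigma_d}$ is a local system with stalks $H^i(P)$. It vanishes for $i>2d$. For $i=2d$, evaluation on the fundamental classes of the fibers identifies it with the constant sheaf, because the trivializations preserve these classes. The same argument shows that $R^ih_*\Q$ vanishes on $\Sigma_e$ for $e<d$ and $i\ge2d$. This gives (ii).
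\end{proof}

\section{Betti numbers}\label{sec:betti}

\subsection{Splitting of the direct image}
For $0\le e\le n-1$, put
\[
Y_e=\coprod_{a}\ \prod_{m\ge1}S^{a_m}X,\qquad
\nu_e\colon Y_e\to S^nX,\quad(\xb_m)_{m\ge1}\mapsto\sum_m m\,\xb_m,
\]
where $a$ runs through the sequences of nonnegative integers with $\sum ma_m=n$ and $\sum a_m=n-e$. Each component of $Y_e$ is the quotient of $X^{n-e}$ by a finite group $\prod\sg_{a_m}$. The map $\nu_e$ is proper with finite fibers, so $F_e=R\nu_{e*}\Q$ is a sheaf placed in degree zero. Its image does not meet $U_e\setminus\Sigma_e$. A point of $\Sigma_e$ has exactly one preimage, obtained by sorting its support according to multiplicity. Being proper, $\nu_e$ is thus a homeomorphism over $\Sigma_e$, and
\begin{equation}\label{top}
F_e|_{U_e}\simeq\Q_{\Sigma_e}.
\end{equation}

\begin{theorem}\label{splitting}
In the derived category of sheaves of $\Q$-vector spaces on $S^nX$,
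\[
Rh_*\Q\simeq\bigoplus_{e=0}^{n-1}F_e[-2e].
\]
\end{theorem}

The proof uses three general facts.

\begin{enumerate}
\item[(A)] Let $Z$ be a closed submanifold of a smooth manifold $M$, or a closed analytic subset of a complex manifold $M$, of real codimension at least $c$. Then $H^i(M)\to H^i(M\setminus Z)$ is bijective for $i\le c-2$ and injective for $i=c-1$. For a submanifold, this holds because $H^i(M,M\setminus Z)=0$ for $i<c$, by the Thom isomorphism. For an analytic set, argue by induction on its dimension, removing first the singular locus and then the smooth part.

\item[(B)] If a finite group $G$ acts on a manifold $M$, pull-back identifies $H^*(M/G)$ with $H^*(M)^G$ \cite[\S II.19]{Bre}.

\item[(C)] Let $A$ be a complex of sheaves whose cohomology sheaves $\hh^i(A)$ vanish for $i>k$. In the derived category, every morphism $A\to N$ factors through the truncation $\tau_{\le k}N\to N$, and there is a morphism $A\to\hh^k(A)[-k]$ inducing the identity on $\hh^k$ \cite[\S10.1]{KS}.
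\end{enumerate}

Fix $d$ with $1\le d\le n-1$, and consider the following complexes on $U_d$:
\[
K=Rh_*\Q|_{U_d},\qquad L=\bigoplus_{e<d}F_e[-2e]\,\big|_{U_d}.
\]
Let $j\colon U_{d-1}\to U_d$ be the inclusion, and let $r_K\colon K\to Rj_*j^*K$ and $r_L\colon L\to Rj_*j^*L$ be the restriction morphisms. Before proving Theorem \ref{splitting}, we count codimensions.

\begin{lemma}\label{count}
With this notation:
\begin{enumerate}
\item[(i)] $\hh^i(r_K)$ is an isomorphism for $i\le2d-2$, and is injective for $i=2d-1$;
\item[(ii)] $\hh^i(r_L)$ is an isomorphism for $i\le2d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a continuous map $f$ with values in $U_d$, the morphism induced on $\hh^i$ by $Rf_*\Q\to Rj_*j^*Rf_*\Q$ is the sheafification of the restriction maps
\begin{equation}\label{res}
H^i\bigl(f^{-1}(V)\bigr)\longrightarrow H^i\bigl(f^{-1}(V\setminus\Sigma_d)\bigr),\qquad V\subseteq U_d\text{ open}.
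\end{equation}
It suffices to examine these maps for small $V$.

(i) Take $f=h$. By Proposition \ref{chart} and Lemma \ref{strata}\,(i), we are removing from a complex manifold a closed analytic subset of real codimension $2d$. Apply (A).

(ii) Take $f=\nu_e$ with $e<d$, and fix a component $X^{n-e}/G$ of $Y_e$. Let $M$ be the preimage of $V$ in $X^{n-e}$. The points of $M$ lying over $\Sigma_d$ are the tuples with exactly $n-d$ distinct entries. They form a closed subset of $M$, which coincides near each of its points with a partial diagonal $X^{n-d}\subseteq X^{n-e}$. It is therefore a submanifold of codimension $4(d-e)$. By (A) and (B), the map \eqref{res} is bijective for $i\le4(d-e)-2$. For the shifted sheaf $F_e[-2e]$, restriction is then an isomorphism in all degrees up to
\[
2e+4(d-e)-2=2d+2(d-e-1)\ge2d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{splitting}]
We show by induction on $d$ that $Rh_*\Q$ and $\bigoplus_{e\le d}F_e[-2e]$ are isomorphic on $U_d$. The case $d=n-1$ is the theorem. For $d=0$ both complexes are $\Q_{\Sigma_0}$, by Lemma \ref{strata}\,(ii) and \eqref{top}.

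Let $d\ge1$. The induction hypothesis identifies $j^*K$ with $j^*L$, so the two restriction morphisms have the same target:
\[
K\xrightarrow{\ r_K\ }N\xleftarrow{\ r_L\ }L.
\]
By definition $\hh^i(L)=0$ for $i\ge2d-1$. Lemma \ref{count}\,(ii) thus shows that $r_L$ identifies $L$ with $\tau_{\le2d}N$. By Lemma \ref{strata}\,(ii) and \eqref{top}, we have $\hh^i(K)=0$ for $i>2d$ and $\hh^{2d}(K)\simeq F_d|_{U_d}$. Hence (C) provides morphisms on $U_d$
\[
u\colon K\to L,\qquad v\colon K\to F_d[-2d]
\]
such that $r_L\circ u=r_K$ and $\hh^{2d}(v)$ is an isomorphism. By Lemma \ref{count}, $\hh^i(u)$ is an isomorphism for $i\le2d-2$, and $\hh^{2d-1}(K)$ injects into $\hh^{2d-1}(L)=0$. It follows that
\[
(u,v)\colon K\longrightarrow L\oplus F_d[-2d]
\]
is a quasi-isomorphism: it induces $\hh^i(u)$ in degrees $i\le2d-2$ and $\hh^{2d}(v)$ in degree $2d$, and both sides have no cohomology in the other degrees.
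\end{proof}

\begin{remark}
The decisive point is that $\hh^{2d-1}(N)=\hh^{2d}(N)=0$. This takes the place of the nondegeneracy of the intersection forms in \cite{dCM2}. For example, let $n=3$ and $d=2$, so that $Y_0=S^3X$ and $Y_1=X^2$. The small diagonals of $X^3$ and $X^2$ have normal spheres of dimensions $7$ and $3$. Along $\Sigma_2$, the two summands of $N$ therefore have cohomology in degrees $0,7$ and $2,5$, and nothing appears in degrees $3$ and $4$.
\end{remark}

\subsection{The generating function}
It remains to take global cohomology, as in \cite{GS}. We write $p(Y)=\sum_ib_i(Y)t^i$.

\begin{proof}[Proof of Theorem 1]
The fourfold $X$ is compact, connected and oriented by $J$, so $b_0(X)=b_4(X)=1$ and $b_3(X)=b_1(X)$. By (B) and the K\"unneth formula, $H^*(S^kX)$ is the $k$-th graded symmetric power of $H^*(X)$. It has a basis formed by the monomials of length $k$ in a homogeneous basis of $H^*(X)$ in which no odd class is repeated. Counting them gives Macdonald's formula \cite{Ma}:
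\begin{equation}\label{macdonald}
\sum_{k\ge0}p(S^kX)\,z^k=\frac{\bigl[(1+tz)(1+t^3z)\bigr]^{b_1(X)}}{(1-z)(1-t^2z)^{b_2(X)}(1-t^4z)}.
\end{equation}
Taking hypercohomology in Theorem \ref{splitting}, we get $p(\xn)=\sum_et^{2e}p(Y_e)$ for $n\ge1$. On the component of $Y_e$ indexed by $a$, we have $n=\sum ma_m$ and $e=\sum(m-1)a_m$. Summing over all finitely supported sequences $a$, where $a=0$ accounts for $X^{[0]}$, we find
\begin{align*}
\sum_{n\ge0}p\bigl(\xn\bigr)q^n
&=\sum_a\ \prod_{m\ge1}p(S^{a_m}X)\,\bigl(t^{2m-2}q^m\bigr)^{a_m}\\
&=\prod_{m\ge1}\ \sum_{k\ge0}p(S^kX)\,\bigl(t^{2m-2}q^m\bigr)^k.
\end{align*}
Substituting $z=t^{2m-2}q^m$ in \eqref{macdonald} gives the formula.
\end{proof}

\end{document}
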